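\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis package}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Ep}{E_{\rm pol}}
\newcommand{\Et}{E_{\rm tor}}

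\title{Stability of stratified magnetic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct static solutions of the compressible ideal magnetohydrodynamic
equations with self-gravitation that carry a smooth nonzero magnetic field and
are linearly stable against all three-dimensional displacements. The field has
linked poloidal and toroidal components. It can be placed in any stably
stratified interior shell of a spherical star that is strictly stable to radial
perturbations and has no convectively unstable layer. For a two-parameter
family of weak fields we prove stability when $\Et^2/\Ep$ is small and
exponential instability when it is large, where $\Et$ and $\Ep$ are the
toroidal and poloidal energies. This establishes for the family, up to the
value of the constant, the criterion that Braithwaite proposed on heuristic and
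numerical grounds. The Schwarzschild term in the fluid energy controls the
vertical and compressive parts of a displacement. Modulo these parts, the
second variation of the magnetic energy is an explicit sum of squares.
\end{abstract}

\section{Introduction}

A perfectly conducting gas moving in its own gravitational field obeys the
ideal magnetohydrodynamic equations
\begin{equation}\label{eq:MHD}
\left\{
\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\qquad \partial_tS+u\cdot\nabla S=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla P(S,\rho)+\rho\nabla V_\rho
   =\curl B\times B,\\
&\partial_tB=\curl(u\times B),\qquad \Div B=0,\qquad
 V_\rho(x)=-\int_{\R^3}\frac{\rho(y)}{|x-y|}\ud y .
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho$, the entropy $S$, the velocity $u$, and the
magnetic field $B$. A \emph{magnetic star} is a time-independent solution with
$u=0$, compactly supported density, and $B\not\equiv0$. We use spherical
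coordinates $(r,\theta,\phi)$ and write
\[
 \omega=x/r,\qquad \mu=\cos\theta,\qquad K=e_3\times x .
\]

The fields of Ap stars, white dwarfs, and neutron stars survive for many
Alfv\'en times, so stable magnetic stars are expected to exist. The energy
principle \cite{BFKK} has mainly served to exclude candidates: purely toroidal
fields are unstable \cite{Tayler}, and so are purely poloidal fields
\cite{MarkeyTayler,Wright}. Prendergast \cite{Prendergast} proposed in 1956
that a linked poloidal--toroidal field could be stable. Such fields were later
seen to persist in simulations of stably stratified stars \cite{BS,DBM}.
Braithwaite \cite{Braithwaite} proposed that a dominant toroidal component is
stabilized by a poloidal one when their energies satisfy
\begin{equation}\label{eq:Braithwaite}
 \Et^2\lesssim \Ep\,|E_{\rm grav}|,
\end{equation}
where $E_{\rm grav}$ is the gravitational energy. This criterion is supported
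by a computation with a trial displacement \cite{Akgun} and by further
simulations \cite{Becerra}. Existence theorems for magnetic stars are given in
\cite{FLS,JSW}. To our knowledge, no compressible magnetic star has been proved
stable against general three-dimensional perturbations, and the sufficiency of
\eqref{eq:Braithwaite} has not been proved for any family. We prove both.

Our starting point is the treatment of non-magnetic stars by Lin, Wang, and Zhu
\cite{LWZ}. Let $(\rho_0,S_0)$ be a spherical star. Write
$\rho_0=\varrho(U_0)$ and $S_0=\varsigma(U_0)$, where
$U_0=V_{\rho_0}-V_{\rho_0}(0)$, and define two functions of the potential:
\begin{equation}\label{eq:kG}
 k=-\varrho',\qquad G=\frac{P_\rho(\varsigma,\varrho)}{\varrho}-\frac1k .
\end{equation}
The second is the Schwarzschild coefficient of \cite{LWZ}, and $G>0$ means
stable stratification. For a displacement $\xi$ of a star with density $\rho$
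and potential $U=V_\rho-V_\rho(0)$, put
\begin{equation}\label{eq:H}
 \eta=-\Div(\rho\xi),\qquad \zeta=\eta-k(U)\,\xi\cdot\nabla U,\qquad
 H[\xi]^2=\int_{\{\rho>0\}}\Bigl(\frac{\eta^2}{k(U)}+G(U)\zeta^2\Bigr)\ud x .
\end{equation}
In \cite{LWZ} the potential energy is written as
$H^2-\frac1{4\pi}\|\nabla V_\eta\|_2^2$, a barotropic form in $\eta$ plus a
positive Schwarzschild term in $\zeta$. The entropy constraints are then used
to recover the radial part of $\zeta$ from that of $\eta$. We use this
structure to show that, where $G>0$, the fluid energy controls both $\Div\xi$
and the vertical component of $\xi$. A weak field can then destabilize only
nearly horizontal, nearly incompressible displacements.

Fix a shell $r_1\le r\le r_2$ inside the star on which $G>0$, and a profile
\begin{equation}\label{eq:profile}
 a(s)=a_0(s)e^{-1/d(s)},\qquad d(s)=(s-r_1)(r_2-s),\qquad r_1<s<r_2,
\end{equation}
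where $a_0$ is any smooth positive function on $[r_1,r_2]$. Fix $\lambda_0>0$
with
\begin{equation}\label{eq:lambda0}
 \lambda_0^2>\sup_{(r_1,r_2)}(-a''/a).
\end{equation}
The supremum is finite. For $\eps>0$ and $\lambda\ge\lambda_0$ we consider
\begin{equation}\label{eq:field}
 B=\eps b,\qquad b=\nabla\psi\times\nabla\phi+\lambda\psi\nabla\phi,\qquad
 \psi=a(s(x))\sin^2\theta .
\end{equation}
Here $s(x)$ is a slightly deformed radius, and $\psi=0$ outside
$\Sigma=\{r_1<s<r_2\}$. The two terms of $b$ are its poloidal and toroidal
parts. Set
\[
 \delta=\eps^2\lambda^2,\qquad \kappa=\eps\lambda^2 .
\]
All constants below are independent of $\eps$ and $\lambda$. The hypotheses
(P), (E), and (R) are stated in Section~\ref{sec:hyp}.

\begin{theorem}[Magnetic equilibria]\label{thm:existence}
Assume {\rm(P)} and {\rm(E)}. There is $\delta_0>0$ such that, for
$\lambda\ge\lambda_0$ and $0<\delta\le\delta_0$, system \eqref{eq:MHD} has a
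static solution $(\rho,S,B)$ with $B$ of the form \eqref{eq:field} and
$s=r+O(\delta)$. The density belongs to $C^1_c(\R^3)$, the functions $\rho,S$
are smooth in $\Omega=\{\rho>0\}$, and $B\in C_c^\infty(\Omega)$. Moreover,
\[
 \|\rho-\rho_0\|_\infty\le C\delta,\qquad \Ep\asymp\eps^2,\qquad
 \Et\asymp\delta,\qquad \Et^2/\Ep\asymp\kappa^2 .
\]
\end{theorem}

The linearized equation at this equilibrium is $\xi_{tt}+\cL\xi=0$. The
operator $\cL$ is self-adjoint in $L^2_\rho=L^2(\Omega,\rho\ud x;\R^3)$, with
closed quadratic form $\cW$ on a domain $\mathcal V$; see
Section~\ref{sec:form}. It includes the perturbation of the gravitational
potential. No symmetry or boundary condition is imposed on $\xi\in\mathcal V$.

\begin{theorem}[Linear stability]\label{thm:stability}
Assume {\rm(P)}, {\rm(E)}, and {\rm(R)}. There are $\kappa_0,c>0$ such that
$\cL\ge0$ whenever $\lambda\ge\lambda_0$ and $0<\kappa\le\kappa_0$. More
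precisely, there is a bounded linear map $\xi\mapsto\fr[\xi]$ from $L^2_\rho$
to the infinitesimal rigid motions such that $\xi^\sharp=\xi-\fr[\xi]$
satisfies
\begin{equation}\label{eq:main}
 \cW[\xi]\ge c\Bigl(H[\xi^\sharp]^2
   +\lambda^{-2}\|\curl(\xi^\sharp\times B)\|_2^2\Bigr),
 \qquad \xi\in\mathcal V .
\end{equation}
Along every finite-energy solution, the kinetic energy and the right-hand side
of \eqref{eq:main} are bounded for all time by the initial energy.
\end{theorem}

\begin{theorem}[Sharpness of the scaling]\label{thm:instability}
Assume {\rm(P)} and {\rm(E)}. There are $\delta_1,\kappa_1,c>0$ such that
$\inf\operatorname{spec}\cL\le-c\delta$ whenever $\lambda\ge\lambda_0$,
$\delta\le\delta_1$, and $\kappa\ge\kappa_1$. The linearized equation then has
solutions whose velocity grows exponentially.
\end{theorem}

Since $|E_{\rm grav}|\asymp1$, the last two theorems show that
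\eqref{eq:Braithwaite} is the stability criterion for the weak fields
\eqref{eq:field}, up to the constant. The hypotheses hold for the ideal gas
$P=e^S\rho^\gamma$ with the density profile of a Lane--Emden polytrope of index
$1<n<5$, for every interior shell, provided $\gamma>\max\{4/3,1+1/n\}$
(Lemma~\ref{lem:polytropes}). This includes the standard model $n=3$,
$\gamma=5/3$, which is used in the simulations of \cite{Becerra}.

The closest predecessor of Theorem~\ref{thm:stability} is a note of Gruzinov
\cite{Gruzinov}. He considers an incompressible star with two homogeneous
layers and a force-free field confined to the core by a current sheet. He
combines helicity conservation with a second-order expansion in the shape of
the interface, and presupposes that an energy minimizer exists. Here the gas is
compressible, the field is smooth, the equilibrium is constructed, and
$\Et/\Ep$ may be arbitrarily large.

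Several ingredients are known. With $s=r$, the ansatz \eqref{eq:field} is that
of Prendergast, also used in \cite{DBM}. The heuristic reduction to horizontal
incompressible displacements appears in \cite{Reisenegger}. Our sum of squares
is guided by two classical invariants: magnetic helicity \cite{Woltjer} and the
advected scalar $B\cdot\nabla S/\rho$ \cite{HMRW}. The mechanism behind
Theorem~\ref{thm:instability} is Tayler's instability \cite{Tayler}, at the
short radial wavelengths discussed in \cite{Spruit,Braithwaite,Akgun}. The new
steps are the identity of Proposition~\ref{prop:squares}, whose errors are
tracked uniformly in $\lambda$, and the alignment of the field with the
perturbed equipotentials, which controls those errors where the field vanishes.

The theorems concern the linearized ideal equations and fields confined to the
interior. They do not address nonlinear stability, fields that cross the
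surface, or resistive instabilities such as the one found in \cite{Kaufman}.
The range $\kappa_0<\kappa<\kappa_1$ is left undecided.

Section~\ref{sec:hyp} collects the assumptions. The equilibria are built in
Section~\ref{sec:existence} and the operator $\cL$ in Section~\ref{sec:form}.
Sections~\ref{sec:fluid} and~\ref{sec:magnetic} treat the fluid and magnetic
parts of the energy. Stability and instability are proved in
Sections~\ref{sec:stability} and~\ref{sec:instability}.

\section{Hypotheses, notation, and the spherical star}\label{sec:hyp}

\subsection{The non-magnetic background}

\begin{hypothesis}[Pressure (P)]
$P\in C^\infty(\R\times(0,\infty))$, $P_\rho>0$, and $P_S>0$.
\end{hypothesis}

\begin{hypothesis}[Equilibrium (E)]
The pair $(\rho_0,S_0)=(\varrho(U_0),\varsigma(U_0))$ is a radial static
solution with $B=0$ and $\{\rho_0>0\}=\{r<R\}$. With $U_*=U_0(R)$, the
functions $\varrho,\varsigma$ are smooth on $(-\infty,U_*)$ and $\varrho'<0$
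there. Extended by zero, $\varrho$ belongs to $C^1(\R)$. The pressure
$\mathfrak p=P(\varsigma,\varrho)$ tends to zero at $U_*$. Finally, $G\ge0$ on
$[0,U_*)$, and $G(U_0(r))>0$ for $r_1\le r\le r_2$, where $0<r_1<r_2<R$.
\end{hypothesis}

Hydrostatic balance reads $\mathfrak p'=-\varrho$ on $[0,U_*)$. Isentropic
cores and envelopes are allowed. Write $k_0=k(U_0)$ and $G_0=G(U_0)$. For
$\eta$ supported in $\{r\le R\}$ with $\int\eta^2/k_0\ud x<\infty$, set
\[
 L_0[\eta]=\int\frac{\eta^2}{k_0}\ud x-\frac1{4\pi}\|\nabla V_\eta\|_2^2,
 \qquad I_\eta(r)=\int_{|x|<r}\eta\ud x .
\]

\begin{hypothesis}[Strict radial stability (R)]
For every such $\eta$ that is radial, nonzero, and of zero integral,
\[
 \cQ_0[\eta]:=L_0[\eta]
 +\int_{r<R}G_0\Bigl(\eta-\frac{\rho_0'I_\eta}{4\pi r^2\rho_0}\Bigr)^2\ud x
 \in(0,\infty].
\]
\end{hypothesis}

The form $\cQ_0$ is the reduced radial form of \cite{LWZ}.

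\subsection{Conventions}

The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend
only on $P$, the spherical star, $a$, $\lambda_0$, and the number of
derivatives involved. In particular $1\le C\lambda$. We have
$|a^{(j)}|\le C_jd^{-2j}a$, and $d^4a''/a\to(r_2-r_1)^2$ at both endpoints.
Together with \eqref{eq:lambda0}, this gives
\begin{equation}\label{eq:w}
 w:=\frac{a''}a+\lambda^2\ \ge\ \frac{a''}a+\lambda_0^2\ \ge\ c\,d^{-4}.
\end{equation}

A function is \emph{symmetric} if it is axisymmetric and even in $x_3$. We use
two facts about axisymmetric functions on a spherical shell.

First, a smooth one is a smooth function of $(r,\mu)$, and its $C^j$ norm in
these variables is bounded by its Cartesian $C^{2j}$ norm. This is Whitney's
theorem on even functions \cite{Whitney}.

Second, the map $f\mapsto\int_\mu^1f\ud\mu'$ is bounded in each Cartesian
H\"older norm $C^{j,1/2}$. This is clear away from the poles. Near the north
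pole, in the variables $r$ and $\omega'=(\omega_1,\omega_2)$, the integral
equals $\int_0^1f(r,t\omega')\,t|\omega'|^2(1-t^2|\omega'|^2)^{-1/2}\ud t$.
Near the south pole one subtracts a similar expression from
$\int_{-1}^1f\ud\mu'$.

\subsection{The non-radial density form}

The following is the Antonov--Lebovitz theorem; see \cite{Lebovitz,LinZeng}.
We include the short proof under our hypotheses.

\begin{lemma}\label{lem:AL}
If $\eta$ has zero mean on every sphere, then $L_0[\eta]\ge0$. Equality implies
$\eta=o\cdot\nabla\rho_0$ for some $o\in\R^3$.
\end{lemma}

\begin{proof}
Since $4\pi\int\eta V_\eta\ud x=-\|\nabla V_\eta\|_2^2$,
\[
 L_0[\eta]=\int_{r<R}\frac{(\eta+k_0V_\eta)^2}{k_0}\ud x
 +\frac1{4\pi}\int_{\R^3}\bigl(|\nabla V_\eta|^2-4\pi k_0V_\eta^2\bigr)\ud x .
\]
The function $g=U_0'$ is positive on $(0,\infty)$ and solves
$-g''-2g'/r+2g/r^2=4\pi k_0g$. Hence
\[
 \int_0^\infty\bigl(r^2f'^2+\ell(\ell+1)f^2-4\pi k_0r^2f^2\bigr)\ud r
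 =\int_0^\infty\bigl(r^2g^2|(f/g)'|^2+(\ell(\ell+1)-2)f^2\bigr)\ud r
\]
for $f\in C_c^\infty(0,\infty)$, and by density whenever
$\int(r^2f'^2+f^2)\ud r<\infty$. Apply this to the spherical-harmonic
coefficients of $V_\eta$, all of which have degree $\ell\ge1$. We obtain
$L_0[\eta]\ge0$. Equality forces $V_\eta=o\cdot\nabla U_0$ and
$\eta=-k_0V_\eta=o\cdot\nabla\rho_0$.
\end{proof}

\section{Existence of the magnetic equilibria}\label{sec:existence}

We assume (P) and (E) from now on. The density is sought in the form
$\varrho(U)+f$, where the correction $f$ balances the Lorentz force.

\subsection{The potential}

Let $\BB=\{r\le2R\}$ and fix $R'\in(r_2,R)$. For $g\in C(\BB)$, extended by
zero, put $\Gamma[g]=V_g-V_g(0)$. Normalizing the potential at the center is a
device from the theory of rotating stars \cite{JangMakino}.

\begin{lemma}\label{lem:potential}
For every symmetric $f$ that is small in $C^{0,1/2}(\BB)$, there is a symmetric
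$U=U_0+v$ on $\BB$ with $U=\Gamma[\varrho(U)+f]$ and
\[
 \|v\|_{C^1(\BB)}+\|v\|_{C^{2,1/2}(\{r\le R'\})}\le C\|f\|_{C^{0,1/2}} .
\]
The map $f\mapsto v$ is continuous in the uniform norm.
\end{lemma}

\begin{proof}
The equation is $v-\Gamma[\varrho(U_0+v)-\varrho(U_0)+f]=0$. Its left-hand side
is a $C^1$ map on symmetric continuous functions. Its $v$-derivative at the
origin is $v\mapsto v+\Gamma[k_0v]$, a compact perturbation of the identity.

Let $v$ be in the kernel. Its spherical mean satisfies
\[
 \bar v(r)=-4\pi\int_0^rt^{-2}\int_0^tk_0(\tau)\bar v(\tau)\tau^2\ud\tau\ud t,
\]
so $\bar v=0$ by Gronwall's inequality. Then $\eta=-k_0v$ has zero spherical
means, $V_\eta(0)=0$, and $v=V_\eta$. It follows that
$L_0[\eta]=\int\eta(\eta/k_0+V_\eta)\ud x=0$. By Lemma~\ref{lem:AL}, $\eta$ is
odd in $x$. It is also even, so $\eta=0$ and $v=0$.

The implicit function theorem gives $v$, with $\|v\|_\infty\le C\|f\|_\infty$.
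The $C^1$ bound follows because $\Gamma:C(\BB)\to C^1(\BB)$ is bounded. The last
bound is the interior Schauder estimate for
\begin{equation}\label{eq:v}
 \Delta v=4\pi v\int_0^1\varrho'(U_0+tv)\ud t+4\pi f ,
\end{equation}
since $\varrho$ is smooth below $U_*$.
\end{proof}

\subsection{A field aligned with the equipotentials}

Let $f$ and $U$ be as in the lemma, and put $\cA=\{r_1<|z|<r_2\}$. On a fixed
neighborhood of $\overline\cA$ define the equipotential radius $\sigma$ by
$U_0(\sigma(x))=U(x)$. Inverting along rays gives
\[
 r=\sigma+y(\sigma\omega),\qquad \|y\|_{C^{2,1/2}}\le C\|f\|_{C^{0,1/2}} ,
\]
with $y$ symmetric. The choice $s=\sigma$ in \eqref{eq:field} would lose a
derivative in the fixed-point argument. We therefore smooth $y$ at a scale that
vanishes on $\partial\cA$, as in the construction of regularized distances
\cite{Lieberman}. With a radial mollifier $\chi$ of sufficiently small fixed
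support, set
\begin{equation}\label{eq:Phi}
 \tilde y(z)=\int y\bigl(z+d(|z|)^2z'\bigr)\chi(z')\ud z',\qquad
 \Phi(s\omega)=\bigl(s+\tilde y(s\omega)\bigr)\omega
 \qquad\text{on }\overline\cA .
\end{equation}
The function $\tilde y$ is symmetric, equals $y$ on $\partial\cA$, and
satisfies $\|\tilde y\|_{C^j}\le C_j\|y\|_{C^j}$. For small $f$, therefore,
$\Phi$ is a diffeomorphism from $\cA$ onto $\Sigma=\{r_1<\sigma<r_2\}$ that is
$C^2$-close to the identity. Define $s(x)=|\Phi^{-1}(x)|$.

Moving derivatives onto the kernel in \eqref{eq:Phi} shows that $\tilde y$ is
smooth in $\cA$, with $|\nabla^j\tilde y|\le C_jd^{-2j}$. Thus every derivative
of $s$ is bounded by a power of $1/d(s)$. Since $a$ vanishes to infinite order,
the function $A(x)=a(s(x))$, extended by zero, is smooth on $\R^3$. All its
$C^j$ norms are bounded independently of $f$.

The field \eqref{eq:field} is $b=\curl(AK/r^2)+\lambda AK/r^2$. It is smooth,
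divergence-free, and supported in $\overline\Sigma$. We have
$K\times b=\nabla\psi$ and
\[
 \curl(\nabla\psi\times\nabla\phi)
 =-\bigl(\psi_{rr}+r^{-2}(1-\mu^2)\psi_{\mu\mu}\bigr)\nabla\phi .
\]
Consequently
\begin{equation}\label{eq:current}
 \curl b=\lambda b+hK,\qquad \curl b\times b=h\nabla\psi,
\end{equation}
where, in the variables $(r,\mu)$,
\begin{equation}\label{eq:h}
 h=-r^{-2}\Bigl(A_{rr}+r^{-2}\bigl((1-\mu^2)A\bigr)_{\mu\mu}+\lambda^2A\Bigr).
\end{equation}
Thus $h$ is smooth and symmetric, and $\|h\|_{C^j}\le C_j\lambda^2$.

\subsection{The fixed point}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
In the variables $(\sigma,\mu)$ define
\begin{equation}\label{eq:rho1}
 \rho_1=-\frac1{U_0'(\sigma)}\int_\mu^1
    (\psi_\sigma h_\mu-\psi_\mu h_\sigma)\ud\mu',
\end{equation}
and extend it by zero outside $\Sigma$. The integrand equals
$r^2r_\sigma\,b\cdot\nabla h$ and is odd in $\mu$. Hence $\rho_1$ is symmetric
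and $\|\rho_1\|_{C^{0,1/2}}\le C_1\lambda^2$, with $C_1$ independent of the
small function $f$.

For small $\delta$, the map $f\mapsto\eps^2\rho_1$ therefore preserves the set
of symmetric $f$ with $\|f\|_{C^{0,1/2}}\le C_1\delta$. This set is convex and
compact in $C(\BB)$. If $f_j\to f$ uniformly in it, then $y_j\to y$ in $C^2$ by
Lemma~\ref{lem:potential} and interpolation. Then $A_j\to A$ pointwise, and
hence in every $C^i$ by the uniform bounds. So the functions \eqref{eq:rho1}
converge uniformly, and the map is continuous. Schauder's theorem gives a fixed
point $f=\eps^2\rho_1$. Everything below holds for any such fixed point.

Suppose that $f=O(\delta)$ in $C^{j,1/2}$. Interior estimates for \eqref{eq:v}
give $v,y=O(\delta)$ in $C^{j+2,1/2}$ near $\overline\cA$. Then \eqref{eq:rho1}
gives $f=O(\delta)$ in $C^{j+1,1/2}$. By induction,
\begin{equation}\label{eq:allCj}
 \|f\|_{C^j}+\|y\|_{C^j}+\|\tilde y\|_{C^j}\le C_j\delta
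 \qquad\text{for every }j .
\end{equation}

Since $\nabla U(0)=0$, Lemma~\ref{lem:potential} gives $\partial_rU\ge cr$ on
$\BB$. Thus $U\ge0$, and $\Omega=\{x\in\BB:U<U_*\}$ is a small deformation of
$\{r<R\}$. Put $\rho=\varrho(U)+\eps^2\rho_1$, extended by zero. It is positive
exactly on $\Omega$, and $U=V_\rho-V_\rho(0)$. Both functions are smooth in
$\Omega$ by elliptic regularity.

Still in the variables $(\sigma,\mu)$, let $\Pi=-\int_\mu^1h\psi_\mu\ud\mu'$,
so that $\Pi_\mu=h\psi_\mu$. The function $h\psi_\sigma-\Pi_\sigma$ vanishes at
$\mu=1$ and has $\mu$-derivative $\psi_\sigma h_\mu-\psi_\mu h_\sigma$. It
therefore equals $\rho_1U_0'(\sigma)$. We conclude that
$\nabla\Pi+\rho_1\nabla U=h\nabla\psi$.

Because $P_S>0$, the equation $P(S,\rho)=\mathfrak p(U)+\eps^2\Pi$ has a smooth
solution $S=\varsigma(U)+O(\delta)$, equal to $\varsigma(U)$ outside $\Sigma$.
By $\mathfrak p'=-\varrho$ and \eqref{eq:current},
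\begin{equation}\label{eq:balance}
 \nabla P+\rho\nabla U=\eps^2h\nabla\psi=\curl B\times B .
\end{equation}
Finally, $A=a(r)+O(\delta)$ in every $C^j$, which gives the stated energies.
\end{proof}

\begin{lemma}[Alignment]\label{lem:alignment}
As functions of $(s,\mu)$ on $\overline\cA$, the quantities $r-s$ and
$d(s)^{-2}(\sigma-s)$ are $O(\delta)$ in every $C^j$. Moreover,
\begin{equation}\label{eq:h2}
 h=-r^{-2}\bigl(\alpha_2a''+\alpha_1a'+(\lambda^2-2r^{-2})a\bigr),
\end{equation}
where $a=a(s)$ and $\alpha_2-1,\alpha_1=O(\delta)$ in every $C^j$, and
\begin{equation}\label{eq:rho1-bound}
 |\partial_s\rho_1|+|\partial_\mu\rho_1|+|h\,\partial_s\psi|
 +|h\,\partial_\mu\psi|\le C\lambda^2a .
\end{equation}
\end{lemma}

\begin{proof}
The claim about $r-s=\tilde y$ is \eqref{eq:allCj}. By \eqref{eq:Phi},
\[
 \tilde y(z)-y(z)=d^2\int_0^1\!\!\int z'\cdot\nabla y(z+td^2z')\,\chi(z')\ud z'\ud t .
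\]
The relation $\sigma+y(\sigma\omega)=s+\tilde y(s\omega)$ can be written as
\[
 (\sigma-s)\Bigl(1+\int_0^1\omega\cdot\nabla y\bigl((s+t(\sigma-s))\omega\bigr)\ud t\Bigr)
 =(\tilde y-y)(s\omega).
\]
This proves the claim about $\sigma-s$. Formula \eqref{eq:h2} follows from
\eqref{eq:h} by the chain rule.

Since $|\sigma-s|\le C\delta d^2$ and $|a'/a|\le Cd^{-2}$, we have
$d(s)\asymp d(\sigma)$ and $a(s)\asymp a(\sigma)$. The derivatives of $\psi$
and $\lambda^{-2}h$ of order at most two are $O(ad^{-8})$, in $(s,\mu)$ and in
$(\sigma,\mu)$. By \eqref{eq:rho1}, the left-hand side of \eqref{eq:rho1-bound}
is at most $C\lambda^2a^2d^{-16}\le C\lambda^2a$.
\end{proof}

\section{Closed realization of the linearized equations}\label{sec:form}

From now on $k$ and $G$ are evaluated at $U$. Both are bounded above and below
by positive constants on $\Sigma$. Besides \eqref{eq:H}, we write
\[
 \nu=\xi\cdot\nabla U=(\eta-\zeta)/k,\qquad Q=\curl(\xi\times b).
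\]
A displacement $\xi$ changes $(\rho,S,B)$ by $(\eta,-\xi\cdot\nabla S,\eps Q)$.
The linearized momentum equation is
\begin{equation}\label{eq:linear}
 \rho\xi_{tt}=\cF\xi:=\nabla(\rho P_\rho\Div\xi+\xi\cdot\nabla P)
 -\eta\nabla U-\rho\nabla V_\eta+\eps^2(\curl Q\times b+\curl b\times Q).
\end{equation}
The velocity of a general solution of the Eulerian linearized system satisfies
the same equation, as one sees by differentiating in time. We use the classical
fact that, at a static solution, the differential part of $\cF$ is formally
symmetric in $L^2(\ud x)$ \cite{BFKK}. The nonlocal term is symmetric because
$\int\rho\xi\cdot\nabla V_{\eta'}\ud x=\int\eta V_{\eta'}\ud x$.

\subsection{The energy blocks}

For $\xi\in C_c^\infty(\Omega)$, integration by parts gives
\begin{equation}\label{eq:classical}
 -\int\xi\cdot\cF\xi\ud x
 =\int\bigl(\rho P_\rho(\Div\xi)^2+(\xi\cdot\nabla P)\Div\xi+\eta\nu\bigr)\ud x
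 -\frac{\|\nabla V_\eta\|_2^2}{4\pi}+\eps^2\cM[\xi],
\end{equation}
where
\begin{equation}\label{eq:M}
 \cM[\xi]=\int\bigl(|Q|^2+\curl b\cdot(\xi\times Q)\bigr)\ud x .
\end{equation}
Put $F_1=\eps^2\xi\cdot\nabla\rho_1$, $F_2=\eps^2h\,\xi\cdot\nabla\psi$, and
$F=|F_1|+|F_2|$. Then
\begin{equation}\label{eq:div}
 -\rho\Div\xi=\zeta+F_1,\qquad \xi\cdot\nabla P=-\rho\nu+F_2 .
\end{equation}
Since $\nu(\eta+\zeta)=(\eta^2-\zeta^2)/k$, the first integrand on the right of
\eqref{eq:classical} equals $\eta^2/k+G\zeta^2+\cR$, with
\[
 \cR=\Bigl(\frac{P_\rho}\rho-G-\frac1k\Bigr)\zeta^2
 +\frac{P_\rho}\rho(2\zeta+F_1)F_1+\nu F_1-\frac{F_2(\zeta+F_1)}\rho .
\]
The remainder vanishes outside $\Sigma$. On $\Sigma$,
\begin{equation}\label{eq:R}
 |\cR|\le C\bigl(\delta\zeta^2+(|\eta|+|\zeta|)F+F^2\bigr),\qquad
 F\le C\delta|\xi| .
\end{equation}

As in \cite{LWZ}, we work on the maximal domain. Let $\mathcal V$ consist of
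all $\xi\in L^2_\rho$ for which the distributions $\eta$ and $Q$ on $\Omega$
are functions with $H[\xi]+\|Q\|_2<\infty$. On $\mathcal V$ define
\begin{equation}\label{eq:W}
 \cW[\xi]=H[\xi]^2-\frac1{4\pi}\|\nabla V_\eta\|_2^2
 +\int_\Sigma\cR\ud x+\eps^2\cM[\xi].
\end{equation}

\subsection{The self-adjoint operator}

\begin{lemma}\label{lem:form}
After decreasing $\delta_0$, the following hold.
\begin{enumerate}
\item[(i)] $\int\eta\Theta\ud x=\int\rho\xi\cdot\nabla\Theta\ud x$ for
$\xi\in\mathcal V$ and $\Theta\in C^1(\BB)$.
\item[(ii)] $\cW$ is densely defined, closed, and bounded below in $L^2_\rho$.
\item[(iii)] For $\xi\in\mathcal V$ there are $\xi_j\in C_c^\infty(\Omega)$
with $(\xi_j,\Div\xi_j,Q_j)\to(\xi,\Div\xi,Q)$ in $L^2$ on a neighborhood of
$\overline\Sigma$.
\item[(iv)] Every infinitesimal rigid motion $\fr$ belongs to $\mathcal V$, and
$\cW[\xi+\fr]=\cW[\xi]$ for all $\xi\in\mathcal V$.
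\end{enumerate}
\end{lemma}

\begin{proof}
(i) Note that $\eta\in L^2$, because $k$ is bounded. Let $\chi_\tau$ be a
cutoff that vanishes for $U_*-U<\tau$, equals one for $U_*-U>2\tau$, and has
gradient $O(1/\tau)$. The transition layer has volume $O(\tau)$, and
$\rho=O(\tau)$ on it. So $\int\rho|\nabla\chi_\tau|^2\ud x\le C$. The
$L^2_\rho$ norm of $\xi$ on the layer tends to zero, and hence
$\int\rho\Theta\,\xi\cdot\nabla\chi_\tau\ud x\to0$. Test the definition of
$\eta$ with $\chi_\tau\Theta$ and let $\tau\to0$.

(ii) The space $\mathcal V$ contains $C_c^\infty(\Omega)$. It is complete for
the squared norm $\|\xi\|_{L^2_\rho}^2+H^2+\eps^2\|Q\|_2^2$, because
convergence in $L^2_\rho$ implies convergence of $\eta,\zeta,Q$ in
distributions. By (i), $\eta=-\Div(\rho\xi)$ on all of $\R^3$, so
$\|\nabla V_\eta\|_2\le4\pi\|\rho\xi\|_2$. With \eqref{eq:R} and Young's
inequality, this shows that $\cW+C\|\xi\|^2_{L^2_\rho}$ is equivalent to the
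squared norm above.

(iii) Locally in $\Omega$, the quantities $\xi$, $\Div\xi$, and
$b\cdot\nabla\xi=Q+\xi\cdot\nabla b+b\Div\xi$ are in $L^2$. Cut off away from
$\overline\Sigma$, mollify, and apply Friedrichs' commutator lemma to
$b\cdot\nabla$.

(iv) For $\fr$ one has $\eta_\fr=-\fr\cdot\nabla\rho$ and
$V_{\eta_\fr}=-\nu_\fr$. Outside $\Sigma$ one also has $\zeta_\fr=0$ and
$\eta_\fr=k\nu_\fr$, so $\fr\in\mathcal V$. In the bilinear form
$\cW(\fr,\xi)$, the gravitational term is $-\int\nu_\fr\eta\ud x$. Outside
$\Sigma$ it cancels $\int\eta_\fr\eta/k\ud x$. Hence $\cW(\fr,\xi)$ is an
integral over $\overline\Sigma$, and by (iii) we may take
$\xi\in C_c^\infty(\Omega)$. Then $\cW(\fr,\xi)=-\int\xi\cdot\cF\fr\ud x$.
Rigid motions map static solutions to static solutions, so $\cF\fr=0$.
\end{proof}

Let $\cL$ be the self-adjoint operator associated with $\cW$. By
\eqref{eq:classical} it acts as $-\rho^{-1}\cF$ in distributions. By the
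spectral theorem, data in $\mathcal V\times L^2_\rho$ give a unique solution
$\xi\in C(\R;\mathcal V)\cap C^1(\R;L^2_\rho)$ of $\xi_{tt}+\cL\xi=0$, and its
energy $\|\xi_t\|_{L^2_\rho}^2+\cW[\xi]$ is constant. These are the
finite-energy solutions.

\section{The fluid energy and the entropy constraints}\label{sec:fluid}

The radial entropy reconstruction of \cite{LWZ} is not exact for the deformed
star. It reappears in the limit $\delta\to0$, which is enough.

\begin{proposition}\label{prop:fluid}
Assume {\rm(R)}. There is $c>0$ such that, for all sufficiently small $\delta$
and all $\xi\in\mathcal V$ with $\int\rho\xi\ud x=0$,
\[
 H[\xi]^2-\frac1{4\pi}\|\nabla V_\eta\|_2^2\ge c\,H[\xi]^2 .
\]
\end{proposition}

\begin{proof}
Otherwise there are equilibria with $\delta_j\to0$ and displacements $\xi_j$
with
\[
 \int\rho_j\xi_j\ud x=0,\qquad H[\xi_j]=1,\qquad
 \liminf\|\nabla V_{\eta_j}\|_2^2\ge4\pi .
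\]
On $\BB$ we have $(U_j,\rho_j,k_j)\to(U_0,\rho_0,k_0)$ uniformly. The functions
$\eta_j/\sqrt{k_j}$, extended by zero, are bounded in $L^2(\BB)$. Along a
subsequence they converge weakly. Then $\eta_j\rightharpoonup\eta$ in
$L^2(\BB)$, where $\eta$ is $\sqrt{k_0}$ times their limit. By compactness,
$\nabla V_{\eta_j}\to\nabla V_\eta$ in $L^2(\R^3)$.

Let $O=\{0<r<R:\ G_0>0\}$. We may also assume that
$\zeta_j\rightharpoonup\zeta$ and $\nu_j\rightharpoonup\nu=(\eta-\zeta)/k_0$ in
$L^2_{\rm loc}(O)$. Lower semicontinuity gives
\begin{equation}\label{eq:limit}
 \eta\ne0,\qquad L_0[\eta]+\int_OG_0\zeta^2\ud x\le0 .
\end{equation}

Lemma~\ref{lem:form}(i), with the test functions $1$ and $x_i$, gives
$\int\eta\ud x=0$ and $\int x\eta\ud x=0$. Now use the test function
$\Theta(U_j)$, where $\Theta\in C^1(\R)$ and $\Theta'$ has compact support in
$U_0(O)$. In the limit,
\[
 \int\rho_0\Theta'(U_0)\,\nu\ud x=\int\eta\,\Theta(U_0)\ud x
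 =-\int_0^RI_\eta\,\Theta'(U_0)U_0'\ud r .
\]
Denote spherical means by a bar. Since $\Theta$ is arbitrary,
$\bar\nu=-U_0'I_\eta/(4\pi r^2\rho_0)$ on $O$. As $k_0U_0'=-\rho_0'$, this
means
\[
 \bar\zeta=\bar\eta-\frac{\rho_0'I_{\bar\eta}}{4\pi r^2\rho_0}
 \qquad\text{on }O .
\]
So \eqref{eq:limit} implies $\cQ_0[\bar\eta]+L_0[\eta-\bar\eta]\le0$. By (R)
and Lemma~\ref{lem:AL}, $\bar\eta=0$ and $\eta=o\cdot\nabla\rho_0$. The
condition $\int x\eta\ud x=0$ forces $o=0$, which contradicts \eqref{eq:limit}.
\end{proof}

\begin{lemma}[Polytropes]\label{lem:polytropes}
Let $P=e^S\rho^\gamma$, and let $\rho_0$ be a Lane--Emden star of index
$1<n<5$, with equilibrium pressure $P_0$ proportional to $\rho_0^{1+1/n}$. If
$\gamma>\max\{4/3,1+1/n\}$, then {\rm(P)}, {\rm(E)}, and {\rm(R)} hold for all
$0<r_1<r_2<R$.
\end{lemma}

\begin{proof}
Here $\varrho$ is a multiple of $(U_*-U)_+^n$, and
\[
 1/k_0=(1+1/n)P_0/\rho_0^2,\qquad G_0=(\gamma-1-1/n)P_0/\rho_0^2>0 .
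\]
This gives (P) and (E). Let $\eta\in C_c^\infty(\{0<r<R\})$ be radial with zero
integral. Put $g=-I_\eta/(4\pi r^3\rho_0)$ and $\xi=g(r)x$. Then $\cQ_0[\eta]$
equals \eqref{eq:classical} with $\eps=0$, and $V_\eta'=-4\pi\rho_0rg$. Two
integrations by parts give the classical pulsation formula \cite{Ledoux}
\[
 \cQ_0[\eta]=\int\bigl(\gamma P_0(\Div\xi)^2+4rP_0'g^2\bigr)\ud x
 =4\pi\int_0^R\bigl(\gamma P_0r^4g'^2+(3\gamma-4)|P_0'|r^3g^2\bigr)\ud r .
\]
Such $\eta$ are dense among the radial functions of zero integral in
$L^2(\ud x/k_0)$. The form $\cQ_0$ is continuous on this space. Indeed,
$G_0\asymp1/k_0\asymp(R-r)^{1-n}$ and $|\rho_0'|/\rho_0\le Cr/(R-r)$, and near
$R$ Hardy's inequality bounds $\int(R-r)^{-1-n}I_\eta^2\ud r$ by
$C\int(R-r)^{1-n}|I_\eta'|^2\ud r$. By Fatou's lemma,
$\cQ_0[\eta]\ge4\pi(3\gamma-4)\int|P_0'|r^3g^2\ud r$ on the whole space. This
proves (R).
\end{proof}

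\section{The magnetic energy as a sum of squares}\label{sec:magnetic}

In this section $\xi\in C_c^\infty(\Omega)$, $\delta\le\delta_0$, and
$\delta\lambda\le1$. The last two conditions hold for small $\kappa$, because
$\delta\lambda^2=\kappa^2$.

\subsection{Pullback to the spherical shell}

Let $r_s=\partial r/\partial s$ and $J=\det D\Phi=r^2r_s/s^2$. On
$\overline\cA$ define
\[
 \hat\xi=(D\Phi)^{-1}\xi\circ\Phi,\qquad
 \hat b=J(D\Phi)^{-1}b\circ\Phi,\qquad
 \hat Q=J(D\Phi)^{-1}Q\circ\Phi .
\]
The last two formulas are the pullbacks of the flux two-forms. Hence, in the
variable $z=s\omega$,
\[
 \Div\hat b=0,\qquad \hat Q=\curl(\hat\xi\times\hat b),\qquad
 \hat b=\nabla\bigl(a(s)\sin^2\theta\bigr)\times\nabla\phi
   +\lambda r_s\frac a{s^2}K .
\]
The fields $\hat b$, $\hat\xi\times\hat b$, and $\hat Q$ vanish to infinite
order on $\partial\cA$, and we extend them by zero. For this reason no boundary
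terms occur below, and all integrals with weights $d^{-j}$ converge.

Write $\xi^s=\hat\xi\cdot\nabla s$ and $\xi^\mu=\hat\xi\cdot\nabla\mu$, and
likewise for $\hat b$ and $\hat Q$. Put $D=\Div\hat\xi$. Then $b^s=2a\mu/s^2$
and $b^\mu=a'(1-\mu^2)/s^2$, so that
\begin{equation}\label{eq:b-bounds}
 |b^s|\le Ca,\qquad
 |\partial_sb^s|+|b^\mu|+|\partial_\mu b^\mu|\le Cad^{-2},\qquad
 |\partial_sb^\mu|\le Cad^{-4}.
\end{equation}
For any scalar $\Theta$ one has
$\hat Q\cdot\nabla\Theta=\hat b\cdot\nabla(\hat\xi\cdot\nabla\Theta)
-\Div\bigl((\hat b\cdot\nabla\Theta)\hat\xi\bigr)$.
Taking $\Theta=s$ and $\Theta=\mu$ gives
\begin{gather}
 Q^s=X+Y,\qquad X=-\frac{2a}{s^2}\xi^\mu,\qquad
 Y=\hat b\cdot\nabla\xi^s-b^sD-\xi^s\partial_sb^s,\label{eq:Qs}\\
 Q^\mu=\hat b\cdot\nabla\xi^\mu-b^\mu D-\xi^s\partial_sb^\mu
   -\xi^\mu\partial_\mu b^\mu .\label{eq:Qmu}
\end{gather}

Define the weights
\[
 m=\frac{s^2w}2,\qquad \hat m=1-\frac{Jhs^4}{2a} .
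\]
Insert \eqref{eq:current} in \eqref{eq:M} and change variables. Since
$D\Phi\,K=K\circ\Phi$ and
$K\cdot(\hat\xi\times\hat Q)=s^2(\xi^\mu Q^s-\xi^sQ^\mu)$, we obtain
\begin{equation}\label{eq:M-ref}
 \cM=\int\Bigl(|\hat Q|^2-\lambda(\hat\xi\times\hat b)\cdot\hat Q
 +(\hat m-1)\Bigl(XQ^s+\frac{2a}{s^2}\xi^sQ^\mu\Bigr)\Bigr)\ud z
 +O\bigl(\delta\|\hat Q\|_2^2\bigr).
\end{equation}
For a weight $g(s,\mu)$ put
\[
 [g]=\sup_\cA d^4\bigl(|g|+|\partial_\mu g|+d^2|\partial_sg|\bigr).
\]
By \eqref{eq:h2}, $\hat m-m$ is a combination of $a''/a$, $a'/a$, $\lambda^2$,
and $1$, with coefficients that are $O(\delta)$ in $C^1$. Therefore
\begin{equation}\label{eq:weights}
 [1]\le C,\qquad [m]\le C\lambda^2,\qquad [\hat m-m]\le C\delta\lambda^2 .
\end{equation}

\subsection{Poloidal and toroidal potentials}

Let $\nabla_\omega$ be the gradient on the unit sphere and
$\Lambda=-\Delta_\omega$. Recall that $\ud z=s^2\ud s\ud\omega$. Since $\hat Q$
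is divergence-free on $\R^3$, $Q^s$ has zero mean on each sphere. Put
$p=s^2\Lambda^{-1}Q^s$. The field $\hat Q-\curl\curl(p\omega)$ is tangent to
spheres and divergence-free, so it equals $\curl(q\omega)$ for a unique $q$
with zero spherical means. Both $p$ and $q$ are smooth and supported in
$\overline\cA$, and
\begin{equation}\label{eq:pq}
 \hat Q=\frac{\Lambda p}{s^2}\,\omega+\frac1s\nabla_\omega p_s
   +\frac1s\nabla_\omega q\times\omega,\qquad
 s^2Q^\mu=\nabla_\omega p_s\cdot\nabla_\omega\mu-\partial_\phi q .
\end{equation}

The vector potentials $\hat\xi\times\hat b$ and $q\omega+\curl(p\omega)$ of
$\hat Q$ differ by a gradient. Hence
\[
 \int(\hat\xi\times\hat b)\cdot\hat Q\ud z
 =2\int\nabla_\omega p\cdot\nabla_\omega q\ud s\ud\omega .
\]
With $\tau=q-\lambda p$, this gives
\begin{equation}\label{eq:helicity}
\begin{split}
 \int\bigl(|\hat Q|^2-\lambda(\hat\xi\times\hat b)\cdot\hat Q\bigr)\ud z
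 ={}&\int\bigl(|\nabla_\omega\tau|^2+|\nabla_\omega p_s|^2
      -\lambda^2|\nabla_\omega p|^2\bigr)\ud s\ud\omega\\
 &+\int(X+Y)^2\ud z .
\end{split}
\end{equation}
We measure the perturbation by
\[
 \cN^2=\int\bigl(|\nabla_\omega\tau|^2+|\nabla_\omega p_s|^2
   +d^{-4}|\nabla_\omega p|^2\bigr)\ud s\ud\omega
   +\int\bigl(d^{-4}X^2+Y^2\bigr)\ud z .
\]
By \eqref{eq:pq} and the Poincar\'e inequality on the sphere,
\begin{equation}\label{eq:Q-N}
 \|\hat Q\|_2\le C\lambda\cN,\qquad \|p_s\|_2+\|d^{-2}p\|_2\le C\cN .
\end{equation}
The vertical and compressive parts of the displacement enter through
\[
 Z=ad^{-4}|\xi^s|+ad^{-2}|D|,\qquad \cE=\|Z\|_2\bigl(\cN+\|Z\|_2\bigr).
\]

\subsection{Three cross terms}

For a weight $g(s,\mu)$ define
\[
 T_1(g)=\int gXY\ud z,\qquad
 T_2(g)=\int\frac{2ga}{s^2}\,\xi^sQ^\mu\ud z,\qquad
 T_3(g)=\int\frac{2g}{s^2}\,pY\ud z .
\]
Each contains a factor $\lambda$ from the toroidal field. The next lemma shows
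that this factor cancels in their differences. The cancellation is what yields
the sharp scaling in Theorem~\ref{thm:stability}.

\begin{lemma}\label{lem:cross}
If $[g]<\infty$, then
\[
 |T_1(g)-T_2(g)|+|T_2(g)-T_3(g)|\le C[g]\cE,\qquad
 |T_i(g)|\le C\lambda[g]\cE\quad(i=1,2,3).
\]
\end{lemma}

\begin{proof}
Put $g_1=2ga/s^2$, so that $gX=-g_1\xi^\mu$. Since $\Div\hat b=0$,
\[
 \int gX\,\hat b\cdot\nabla\xi^s\ud z
 =\int\xi^s\,\hat b\cdot\nabla(g_1\xi^\mu)\ud z .
\]
Express $\hat b\cdot\nabla\xi^\mu$ by \eqref{eq:Qmu}. Then $T_1-T_2$ is the
integral of
\[
 g_1\xi^s(b^\mu D+\xi^s\partial_sb^\mu)
 +\xi^s\xi^\mu(g_1\partial_\mu b^\mu+\hat b\cdot\nabla g_1)
 -gX(b^sD+\xi^s\partial_sb^s).
\]
As $g_1$ is axisymmetric, \eqref{eq:b-bounds} gives $|g_1|\le C[g]ad^{-4}$ and
$|\hat b\cdot\nabla g_1|\le C[g]a^2d^{-6}$. Also $a|\xi^\mu|\le C|X|$ and
\begin{equation}\label{eq:Y-lower}
 |b^sD+\xi^s\partial_sb^s|\le Cd^2Z .
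\end{equation}
The integrand is therefore at most $C[g]Z(Z+d^{-2}|X|)$ in absolute value.
This bounds $T_1-T_2$.

Next let
\[
 T_*=-\lambda\int\frac{2ga}{s^4}\,\xi^s\partial_\phi p\ud z,
 \qquad\text{so that}\qquad |T_*|\le C\lambda[g]\cE .
\]
By \eqref{eq:pq},
$s^2Q^\mu=-\lambda\partial_\phi p+O(|\nabla_\omega\tau|+|\nabla_\omega p_s|)$.
Hence $|T_2-T_*|\le C[g]\cE$.

In $T_3$, use \eqref{eq:Y-lower} and \eqref{eq:Q-N} and integrate by parts:
\[
 T_3=-\int\xi^s\,\hat b\cdot\nabla\Bigl(\frac{2gp}{s^2}\Bigr)\ud z+O([g]\cE).
\]
Here $|\hat b\cdot\nabla(g/s^2)|\le C[g]ad^{-6}$ and
\[
 \hat b\cdot\nabla p=\lambda r_s\frac a{s^2}\partial_\phi p
 +O\bigl(a|p_s|+ad^{-2}|\nabla_\omega p|\bigr).
\]
Since $\lambda|r_s-1|\le C\delta\lambda\le C$, we obtain
\[
 |T_3-T_*|\le C[g]\int Z\bigl(|p_s|+d^{-2}|p|+d^{-2}|\nabla_\omega p|\bigr)\ud z
 +C[g]\cE\le C[g]\cE .
\]
All the assertions follow.
\end{proof}

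\subsection{The identity}

\begin{proposition}\label{prop:squares}
One has $|\cM-\cS|\le C(\kappa^2\cN^2+\lambda^2\cE)$, where
\begin{equation}\label{eq:S}
\begin{split}
 \cS={}&\int\Bigl(|\nabla_\omega(q-\lambda p)|^2
   +a^2\bigl|\nabla_\omega\partial_s(p/a)\bigr|^2
   +w\,p(\Lambda-2)p\Bigr)\ud s\ud\omega\\
 &+\int\Bigl(m\bigl(X-2p/s^2\bigr)^2+Y^2\Bigr)\ud z .
\end{split}
\end{equation}
Each of the five terms has a nonnegative integral.
\end{proposition}

\begin{proof}
The last statement holds because $w,m>0$ and $\Lambda\ge2$ on functions of zero
mean. We write $\approx$ for equality up to $O(\kappa^2\cN^2+\lambda^2\cE)$.

The error in \eqref{eq:M-ref} is $\approx0$ by \eqref{eq:Q-N}. The term with
weight $\hat m-1$ equals $\mathcal T(\hat m-1)$, where
\[
 \mathcal T(g)=\int gX^2\ud z+T_1(g)+T_2(g).
\]
We split $\hat m-1=(\hat m-m)-1+m$ and use \eqref{eq:weights} and
Lemma~\ref{lem:cross} for each part.

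First,
$|\mathcal T(\hat m-m)|\le C\delta\lambda^2(\cN^2+\lambda\cE)$. This is
$\approx0$, because $\delta\lambda^2=\kappa^2$ and $\delta\lambda\le1$.

Second,
\[
 \int(X+Y)^2\ud z-\mathcal T(1)=\int Y^2\ud z+T_1(1)-T_2(1)\approx\int Y^2\ud z .
\]

Third, since $Y=\Lambda p/s^2-X$ and $m=s^2w/2$,
\begin{align*}
 \mathcal T(m)&\approx\int mX^2\ud z+2T_3(m)
 =\int m\Bigl(X^2-\frac{4pX}{s^2}+\frac{4p\Lambda p}{s^4}\Bigr)\ud z\\
 &=\int m\bigl(X-2p/s^2\bigr)^2\ud z+\int2w\,p(\Lambda-1)p\ud s\ud\omega\\
 &=\int m\bigl(X-2p/s^2\bigr)^2\ud z
   +\int w\bigl(|\nabla_\omega p|^2+p(\Lambda-2)p\bigr)\ud s\ud\omega .
\end{align*}

Insert these three relations and \eqref{eq:helicity} in \eqref{eq:M-ref}. The
coefficient of $|\nabla_\omega p|^2$ becomes $w-\lambda^2=a''/a$. For
$f\in C^\infty(\R)$ supported in $[r_1,r_2]$, integration by parts gives
\begin{equation}\label{eq:ground}
 \int\Bigl(f'^2+\frac{a''}af^2\Bigr)\ud s=\int a^2|(f/a)'|^2\ud s .
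\end{equation}
Applying this to the components of $\nabla_\omega p$ yields \eqref{eq:S}.
\end{proof}

\subsection{The neutral directions}

The form $\cS$ vanishes when $p=a(s)\omega_i$, $q=\lambda p$, $X=2p/s^2$, and
$Y=0$. For $i=1,2$ these directions tilt the field, and for $i=3$ they change
its amplitude. They are detected by
\begin{equation}\label{eq:beta}
 \beta_i[\xi]=2\int ap\,\omega_i\ud s\ud\omega=\int a\omega_iQ^s\ud z
 =\int a\bigl(b^s\,\hat\xi\cdot\nabla\omega_i
   -\xi^s\,\hat b\cdot\nabla\omega_i\bigr)\ud z .
\end{equation}
The last equality uses $Q^s=\Div(\xi^s\hat b-b^s\hat\xi)$. It extends $\beta_i$
to a functional on $L^2_\rho$ that is continuous for the norm of $L^2(\Sigma)$.

\begin{lemma}\label{lem:coercive}
One has $\cN^2\le C(\cS+\beta_1^2+\beta_2^2+\|Z\|_2^2)$.
\end{lemma}

\begin{proof}
We first show that, for $f\in C^\infty(\R)$ supported in $[r_1,r_2]$,
\begin{equation}\label{eq:1D}
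 \int(f'^2+d^{-4}f^2)\ud s
 \le C\int a^2|(f/a)'|^2\ud s+C\Bigl(\int af\ud s\Bigr)^2 .
\end{equation}
By \eqref{eq:w} and \eqref{eq:ground}, the left-hand side is at most
$C\int a^2|(f/a)'|^2+C\int f^2$. So it suffices to bound $\int f^2$. If this
failed, there would be a sequence with $\int f_j^2=1$ along which the
right-hand side of \eqref{eq:1D} tends to zero. It is bounded in $H^1$, so a
subsequence converges uniformly. The limit $f$ satisfies $(f/a)'=0$,
$\int af=0$, and $\int f^2=1$, which is impossible.

Expand $p$ in spherical harmonics. A coefficient $f(s)$ of degree $\ell$
contributes
\[
 \ell(\ell+1)\int a^2|(f/a)'|^2\ud s+\bigl(\ell(\ell+1)-2\bigr)\int wf^2\ud s
\]
to the second and third terms of $\cS$. If $\ell\ge2$, the last summand
dominates $c\,\ell(\ell+1)(\int af)^2$. If $\ell=1$, the numbers $\int af$ are
fixed multiples of $\beta_1,\beta_2,\beta_3$. Hence \eqref{eq:1D} gives
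\[
 \int\bigl(|\nabla_\omega p_s|^2+d^{-4}|\nabla_\omega p|^2\bigr)\ud s\ud\omega
 \le C(\cS+|\beta|^2).
\]
By \eqref{eq:w}, $d^{-4}X^2\le Cm(X-2p/s^2)^2+Cd^{-4}p^2$. Thus
$\cN^2\le C(\cS+|\beta|^2)$.

It remains to bound $\beta_3$. We have
\[
 ab^s\xi^\mu=\hat\xi\cdot\nabla\Bigl(\frac{a^2\mu^2}{s^2}\Bigr)
 -\mu^2\xi^s\,\partial_s\Bigl(\frac{a^2}{s^2}\Bigr).
\]
Therefore
\[
 \beta_3=-\int\Bigl(\frac{a^2\mu^2}{s^2}D
 +\mu^2\xi^s\,\partial_s\Bigl(\frac{a^2}{s^2}\Bigr)+ab^\mu\xi^s\Bigr)\ud z,
\]
and $|\beta_3|\le C\|Z\|_2$.
\end{proof}

\section{Stability against all displacements}\label{sec:stability}

Put $H_\Sigma^2=\int_\Sigma(\eta^2+\zeta^2)\ud x$. Stable stratification gives
$H_\Sigma\le CH$. The alignment of the field now lets the fluid energy absorb
the errors of Section~\ref{sec:magnetic}.

\begin{lemma}\label{lem:Z}
For $\xi\in C_c^\infty(\Omega)$,
\[
 \|Z\|_2\le C(H_\Sigma+\delta\cN),\qquad
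 \|F\|_2\le C\delta(H_\Sigma+\cN).
\]
\end{lemma}

\begin{proof}
We have $\nu=U_0'(\sigma)(\sigma_s\xi^s+\sigma_\mu\xi^\mu)$. By
Lemma~\ref{lem:alignment}, $\sigma_s=1+O(\delta)$ and
$|\sigma_\mu|\le C\delta d^2$. Since $ad^{-4}$ is bounded and
$a|\xi^\mu|\le C|X|$,
\[
 ad^{-4}|\xi^s|\le C(|\eta|+|\zeta|)+C\delta d^{-2}|X| .
\]
By \eqref{eq:rho1-bound}, $F\le C\delta a(|\xi^s|+|\xi^\mu|)$, which gives the
bound for $F$. Finally, $D=(\Div\xi)\circ\Phi-\hat\xi\cdot\nabla\log J$, and
$\log J=O(\delta)$ in $C^1$ as a function of $(s,\mu)$. With \eqref{eq:div}
this gives
\[
 ad^{-2}|D|\le C(|\zeta|+F)+C\delta\bigl(ad^{-2}|\xi^s|+d^{-2}|X|\bigr).
\]
The bound for $Z$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We use the relations
\[
 \delta\lambda^2=\eps^2\lambda^4=\kappa^2,\qquad \delta=\eps\kappa,\qquad
 \delta+\delta\lambda\le C\kappa^2 ,
\]
and take $\kappa$ small.

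First let $\xi\in C_c^\infty(\Omega)$. Proposition~\ref{prop:squares},
Lemma~\ref{lem:coercive}, and Young's inequality give
\[
 \cM\ge c\,\cN^2-C\lambda^4\|Z\|_2^2-C(\beta_1^2+\beta_2^2).
\]
By Lemma~\ref{lem:Z}, $\lambda^4\|Z\|_2^2\le C\lambda^4H_\Sigma^2+C\kappa^4\cN^2$.
The same lemma gives $\|F\|_2\le C\kappa(H_\Sigma+\eps\cN)$. So, by
\eqref{eq:R},
\[
 \int_\Sigma|\cR|\ud x\le C\kappa\bigl(H_\Sigma^2+\eps^2\cN^2\bigr).
\]
Combining these estimates and then using \eqref{eq:Q-N}, we obtain
\begin{equation}\label{eq:local}
 \eps^2\cM+\int_\Sigma\cR\ud x
 \ge c\,\eps^2\lambda^{-2}\|Q\|_2^2-C\kappa H_\Sigma^2
 -C\eps^2(\beta_1^2+\beta_2^2).
\end{equation}
Every term is continuous under the convergence in Lemma~\ref{lem:form}(iii).
Hence \eqref{eq:local} holds for all $\xi\in\mathcal V$.

Next we choose the rigid motion. For $\xi=o\times x$ we have
$\hat\xi\cdot\nabla\omega=o\times\omega$ and $\xi^s=O(\delta|o|)$. By
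\eqref{eq:beta},
\[
 \beta[o\times x]=\frac{8\pi}3\Bigl(\int a^2\ud s\Bigr)\,o\times e_3
 +O(\delta\lambda|o|).
\]
Thus $o\mapsto(\beta_1,\beta_2)$ is invertible on $e_3^\perp$. Also
$\int\rho\,o\times x\ud x=0$, because $\rho$ is even. Given $\xi\in L^2_\rho$,
subtract the translation that makes $\int\rho\xi\ud x=0$, and then the rotation
with $o\perp e_3$ that makes $\beta_1=\beta_2=0$. This defines $\fr[\xi]$ and
$\xi^\sharp$.

For $\xi\in\mathcal V$, Lemma~\ref{lem:form}(iv), \eqref{eq:W},
Proposition~\ref{prop:fluid}, and \eqref{eq:local} give
\[
 \cW[\xi]=\cW[\xi^\sharp]\ge(c-C\kappa)H[\xi^\sharp]^2
 +c\,\lambda^{-2}\|\curl(\xi^\sharp\times B)\|_2^2 .
\]
This proves \eqref{eq:main} and $\cL\ge0$. The bound for solutions follows from
conservation of energy.
\end{proof}

\section{Instability beyond the threshold}\label{sec:instability}

\begin{proof}[Proof of Theorem~\ref{thm:instability}]
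For a vector field, let $\partial_\phi$ denote differentiation of its
components in the frame $(\omega,e_\theta,e_\phi)$. This is the Lie derivative
along $K$. On the unit sphere take the smooth tangent field
\[
 T=\mu\nabla_\omega\omega_1=\mu(\mu\cos\phi\,e_\theta-\sin\phi\,e_\phi).
\]
Then $|\partial_\phi T|^2=\mu^4\sin^2\phi+\mu^2\cos^2\phi$ and
$T\times\partial_\phi T=-\mu^3\omega$. Hence
\begin{equation}\label{eq:angular}
 \int\bigl(|\partial_\phi T|^2+2\mu\,\omega\cdot(T\times\partial_\phi T)\bigr)\ud\omega
 =4\pi\Bigl(\frac1{10}+\frac16-\frac25\Bigr)=-\frac{8\pi}{15}.
\end{equation}

Fix a nonzero $\chi_0\in C_c^\infty(r_1,r_2)$. For $1\le N\le\lambda$ put
\[
 f=\frac{\chi_0(r)\sin Nr}N,\qquad \alpha=\frac{f'}{r\rho_0},\qquad
 \xi=\alpha\,T-\frac{f\,\Div_\omega T}{r^2\rho_0}\,\omega .
\]
Then $\xi\in C_c^\infty(\Omega)$ and $\Div(\rho_0\xi)=0$. With
$\xi_r=\xi\cdot\omega$,
\[
 |\xi|\le C,\qquad |\nabla\xi|\le CN,\qquad
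 |\xi_r|+|\partial_\phi\xi_r|+|\Div\xi|\le C/N .
\]
It follows that $\eta=-\Div((\rho-\rho_0)\xi)=O(\delta)$ and
$\nu=O(N^{-1}+\delta)$. By \eqref{eq:R} and \eqref{eq:W},
\begin{equation}\label{eq:W-upper}
 \cW[\xi]\le C(N^{-2}+\delta^2)+\eps^2\cM[\xi].
\end{equation}

Put $\iota=\delta+N^{-1}+N/\lambda$ and $g=a(r)/r^2$. We have
$b=\lambda(A/r^2)K+O(1)$ and $A/r^2=g+O(\delta)$, both in $C^1$. Therefore
\begin{align*}
 Q&=\lambda\frac A{r^2}\,\partial_\phi\xi
   -\lambda\Div\Bigl(\frac A{r^2}\,\xi\Bigr)K+O(N)
   =\lambda g\alpha\,\partial_\phi T+O(\lambda\iota),\\
 \curl b&=\lambda\curl(gK)+O(\lambda\iota),\qquad \xi=\alpha T+O(\iota).
\end{align*}
The radial component of $\curl(gK)$ is $2g\mu$. By \eqref{eq:M} and
\eqref{eq:angular},
\[
 \cM[\xi]=-\frac{8\pi}{15}\lambda^2\int g^2\alpha^2r^2\ud r+O(\lambda^2\iota).
\]
As $N\to\infty$, the radial integral tends to
$\frac12\int g^2\chi_0^2\rho_0^{-2}\ud r>0$.

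Take $N=\vartheta\lambda$ with $0<\vartheta\le1$, and assume $\delta\le1$. Since
$\lambda=\kappa/\sqrt\delta$, we have $N\ge\vartheta\kappa$ and
$N^{-2}=\delta/(\vartheta\kappa)^2$. For large $\vartheta\kappa$,
\eqref{eq:W-upper} becomes
\[
 \cW[\xi]\le\delta\Bigl(-c+C\delta+C\vartheta+\frac C{\vartheta\kappa}\Bigr).
\]
Choose $\vartheta$ and $\delta_1$ small, and then $\kappa_1$ large. This gives
$\cW[\xi]\le-c\delta/2$. As $\|\xi\|_{L^2_\rho}\le C$, we conclude that
$\inf\operatorname{spec}\cL\le-2c'\delta$ for some $c'>0$.

Finally, take $\xi_t(0)=0$ and a nonzero $\xi(0)$ in the spectral subspace of
$(-\infty,-c'\delta]$. The spectral theorem gives
\[
 \|\xi_t(t)\|_{L^2_\rho}\ge\sqrt{c'\delta}\,
 \sinh\bigl(\sqrt{c'\delta}\,t\bigr)\|\xi(0)\|_{L^2_\rho},\qquad t\ge0 .
 \qedhere
\]
\end{proof}

\end{document}
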